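\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Projected singular perturbation for distributed resource allocation:\\ sharp sub-optimality and convergence rates for every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projected singular perturbation algorithm of Liang, Zeng, Chen and Hong for resource allocation over weight-balanced graphs is studied. It is known to converge to an $O(\eps)$-accurate point when its parameter $\eps$ is below a threshold. We remove the threshold, find the best constant in the error bound for every graph, and show that the loss in cost is only $O(\eps^2)$. With no additional assumption, the decisions converge at the rate $o(t^{-1/2})$, and an $O(t^{-1/2})$ bound holds uniformly as $\eps\to0$. This rate cannot be improved, so exponential convergence fails in general. It does hold when the local sets are polyhedra or are given by strictly feasible smooth convex inequalities, without linear independence or strict complementarity.

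\medskip\noindent
\emph{Key words:} Distributed optimization, resource allocation, singular perturbation, weight-balanced graph, convergence rate
\end{abstract}

\section{Introduction}

In distributed resource allocation, agents minimize the sum of their costs under shared constraints while communicating only with neighbors. Exact continuous-time methods such as \cite{CC,YHL} use auxiliary variables for coordination. Liang, Zeng and Hong \cite{LZH} replaced these variables by a high gain $1/\eps$. For linear equality constraints, smooth costs and small $\eps$, they proved exponential convergence to a point within $O(\eps)$ of the optimum over any strongly connected weight-balanced graph.

Local set constraints and coupled convex inequalities were added by Liang, Zeng, Chen and Hong \cite{LZCH}, which is the work closest to ours. A small gain argument there gives a threshold $\eps^*$ that depends on the whole graph. For $\eps<\eps^*$ the algorithm converges to an equilibrium, and for $\eps<\eps^*/2$ its error is at most $K\eps$ with an explicit $K$. No rate is given, although the reported running times change little with $\eps$.

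Rates are known for related dynamics. Exponential stability of centralized augmented flows was proved in \cite{QL,TQL} under linear independence of the constraint gradients, and a distributed flow was treated in \cite{LWY} under metric subregularity. Nonergodic rates for linear constraints or bilinear couplings were studied in \cite{Nie,AMPV}. Algorithms with additional states can do more: \cite{He} obtains $O(t^{-2})$ residuals with a centralized inertial flow, and \cite{KA} obtains an $O(1/k)$ rate over time-varying digraphs. These results do not cover the dynamics of \cite{LZCH}, which combines two projections, nonlinear constraints, and a nonsymmetric term of size $1/\eps$.

In this paper, we leave the algorithm of \cite{LZCH} unchanged and determine its worst-case accuracy and speed. Our contributions are the following.
\begin{enumerate}[1)]
\item For every $\eps>0$, the decisions converge to a feasible point $x_\eps$ with
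\[
\|x_\eps-x^*\|\le K_*\eps,\qquad f(x_\eps)-f(x^*)\le\tfrac{\mu}{2}K_*^2\eps^2 .
\]
Here $x^*$ is the optimum of the $\mu$-strongly convex cost $f$, and $K_*\le K/2$ is explicit. Both constants are the best possible on every graph (Theorems \ref{thm:exist}--\ref{thm:rate} and \ref{thm:sharpK}).
\item Under the assumptions of \cite{LZCH}, slightly weakened, $\|x(t)-x_\eps\|=o(t^{-1/2})$. A bound $Ct^{-1/2}$ holds uniformly as $\eps\to0$, and the constraint violation is at most $C/t$ (Theorem \ref{thm:rate}). No rate faster than $o(t^{-1/2})$ holds for all problems (Theorem \ref{thm:slow}).
\item For polyhedral or smoothly described local sets, the convergence is exponential for every $\eps$. Moreover, the accuracy $(K_*+o(1))\eps$ is reached in time $O(\log(1/\eps))$ as $\eps\to0$ (Theorem \ref{thm:exp}). The multipliers need not be unique.
\end{enumerate}

\section{Preliminaries}

This section collects notation and the facts on convexity and graphs that are used later.

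We write $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean and $1$-norms, $\bm 1$ for a vector of ones, and $\otimes$ for the Kronecker product. Inequalities and maxima of vectors are componentwise, and $a\perp b$ means $a^Tb=0$. For a nonempty closed convex set $S$, $P_S$ is the projection onto $S$ and $\mathcal N_S(x)$ is the normal cone at $x$. The map $P_S$ is $1$-Lipschitz, the gradient of $\frac12\dist^2(\cdot,S)$ at $a$ is $a-P_S(a)$, and
\begin{equation}\label{eq:proj}
a-P_S(a)\in\mathcal N_S(P_S(a)).
\end{equation}
Three standard results are needed.
\begin{itemize}
\item If $S$ is nonempty, compact and convex and $F$ is continuous, then some $x\in S$ solves the variational inequality $F(x)^T(y-x)\ge0$, $\forall y\in S$ \cite[Corollary 2.2.5]{FP}.
\item Karush--Kuhn--Tucker (KKT) multipliers exist at a minimizer of a convex program over $S$ if some feasible point in the relative interior of $S$ satisfies the non-affine inequalities strictly \cite[Theorems 28.2 and 28.3]{Roc}.
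\item (Hoffman's bound \cite{Hof}) If $S=\{x\mid Bx\le b\}$ is nonempty, then $\dist(x,S)\le C\|\max\{Bx-b,0\}\|$ for some $C$ and all $x$.
\end{itemize}

Consider a strongly connected digraph on $N\ge2$ nodes with weights $a_{ij}\ge0$, where $a_{ij}>0$ if node $i$ receives from node $j$. Suppose that it is weight-balanced, that is, $\sum_ja_{ij}=\sum_ja_{ji}$ for all $i$. Its Laplacian is given by $(Ly)_i=\sum_ja_{ij}(y_i-y_j)$, and we put $\bm L\triangleq L\otimes I_p$. The matrix $\bm L+\bm L^T$ is positive semidefinite, and it has the same kernel $\{\bm1\otimes\nu\mid\nu\in\R^p\}$ as $\bm L$. The range of $\bm L$ consists of the vectors whose $N$ blocks sum to zero.

\begin{lemma}\label{lem:sector}
Let $\theta\triangleq1$ if $L$ is symmetric and $\theta\triangleq1/\sin(\pi/N)$ otherwise. Then
\[
|a^T\bm Lb|\le\theta\,(a^T\bm La)^{1/2}(b^T\bm Lb)^{1/2},\qquad\forall\,a,b\in\R^{pN}.
\]
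\end{lemma}
\begin{proof}
The symmetric case is the Cauchy--Schwarz inequality. Next, the Laplacian of a directed cycle of length $r\le N$ with unit weights is a normal matrix. Its nonzero eigenvalues $\sigma_k=1-e^{2\pi\mathrm ik/r}$, $0<k<r$, satisfy
\[
\operatorname{Re}\sigma_k=|\sigma_k|\sin(\pi k/r)\ge|\sigma_k|\sin(\pi/N).
\]
Expanding $a$ and $b$ in an orthonormal eigenbasis proves the claim for such a cycle. In general, balanced weights form a circulation, so $L$ is a positive combination of Laplacians of simple cycles. Summing over these cycles and using the Cauchy--Schwarz inequality gives the result.
\end{proof}

\section{Formulation and algorithm}

We now state the problem and recall the algorithm and the results of \cite{LZCH}.

\subsection{Problem formulation}

Agent $i$ chooses $x_i\in\Omega_i\subset\R^{n_i}$, pays $f_i(x_i)$, and has a resource map $g_i$ with values in $\R^p$. With $x\triangleq\col(x_1,\dots,x_N)$ and $\Omega\triangleq\Omega_1\times\dots\times\Omega_N$, the problem is
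\begin{equation}\label{eq:problem}
\min_{x\in\Omega}\ f(x)\triangleq\sum_{i=1}^Nf_i(x_i)\quad\text{s.t.}\quad g(x)\triangleq\sum_{i=1}^Ng_i(x_i)\le0 .
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{as:1}\leavevmode
\begin{itemize}
\item (Sets and smoothness) Each $\Omega_i$ is closed and convex. The functions $f_i,g_i$ are differentiable, with locally Lipschitz gradients over $\Omega_i$.
\item (Convexity) Over $\Omega_i$, $f_i$ is $\mu$-strongly convex, and $g_i$ is componentwise convex and $\kappa$-Lipschitz, where $\mu,\kappa>0$.
\item (Slater's condition) There is $\tilde x\in\Omega$ with $g(\tilde x)<0$.
\item (Network) The graph is strongly connected and weight-balanced.
\end{itemize}
\end{assumption}

This is the assumption of \cite{LZCH} without the global Lipschitz continuity of $\nabla f_i$. (By continuity, $\tilde x$ can be moved into the relative interior of $\Omega$.) Problem \eqref{eq:problem} has a unique solution $x^*$, and $f_{\min}\triangleq\min_\Omega f$ is finite.

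\subsection{Distributed algorithm}

Given $\eps>0$, agent $i$ starts from $x_i(0)\in\Omega_i$, $\lambda_i(0)\in\R^p_+$ and runs
\begin{equation}\label{eq:alg}
\left\{\begin{aligned}
\dot x_i&=P_{\Omega_i}\big(x_i-\nabla f_i(x_i)-\nabla g_i(x_i)\lambda_i\big)-x_i,\\
\eps\dot\lambda_i&=\max\Big\{-\eps\lambda_i,\ \eps g_i(x_i)-\sum\nolimits_ja_{ij}(\lambda_i-\lambda_j)\Big\}.
\end{aligned}\right.
\end{equation}
Let $\lambda\triangleq\col(\lambda_1,\dots,\lambda_N)$, $u(x)\triangleq\col(g_1(x_1),\dots,g_N(x_N))$, and
\[
\ell(x,\lambda)\triangleq f(x)+\lambda^Tu(x),\qquad A\triangleq\eps^{-1}\bm L,\qquad|a|_A\triangleq(a^TAa)^{1/2}.
\]
The map $u$ is $\kappa$-Lipschitz over $\Omega$. With $z\triangleq(x,\lambda)$ and $\Lambda\triangleq\Omega\times\R_+^{pN}$, the algorithm reads
\begin{equation}\label{eq:compact}
\dot z=H(z)-z,\qquad H(z)\triangleq P_\Lambda(z-G(z)),\qquad
G(z)=\begin{bmatrix}G_x\\G_\lambda\end{bmatrix}\triangleq\begin{bmatrix}\nabla_x\ell(x,\lambda)\\A\lambda-u(x)\end{bmatrix}.
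\end{equation}
Extend $H$ outside $\Lambda$ as $H\circ P_\Lambda$, which is locally Lipschitz. Then there is a unique maximal solution. It stays in $\Lambda$, since $z(t)=e^{-t}z(0)+\int_0^te^{r-t}H(z(r))\,dr$ is an average of points of $\Lambda$.

For $z\in\Lambda$ and $x'\in\Omega$, strong convexity gives
\begin{equation}\label{eq:sc}
\ell(x',\lambda)\ge\ell(x,\lambda)+G_x(z)^T(x'-x)+\tfrac\mu2\|x'-x\|^2 .
\end{equation}
Adding two such inequalities yields
\begin{equation}\label{eq:mono}
(z'-z)^T(G(z')-G(z))\ge\mu\|x'-x\|^2+|\lambda'-\lambda|_A^2,\qquad\forall\,z,z'\in\Lambda .
\end{equation}

\begin{remark}\label{rem:old}
Let $S(b)\triangleq\{y\in\R^N\mid0\le y\perp Ly-b\ge0\}$ for $\bm1^Tb\le0$. The analysis in \cite{LZCH} uses a constant $\kappa_L$ such that every point of $S(b')$ lies within $\kappa_L\|b'-b\|$ of $S(b)$. The threshold and the error constant obtained there are
\[
\eps^*=\frac{\mu}{\kappa^2\kappa_L},\qquad K=\frac{2\kappa\kappa_L\|u(x^*)\|}{\mu}.
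\]
\end{remark}

\section{Algorithm analysis}

We treat in turn the existence of equilibria, their sub-optimality, the general convergence rate, and exponential convergence.

\subsection{Existence}

A point $(x,\lambda)\in\Lambda$ is an equilibrium if and only if
\begin{equation}\label{eq:equil}
x\text{ minimizes }\ell(\cdot,\lambda)\text{ over }\Omega,\qquad0\le\lambda\perp A\lambda-u(x)\ge0 .
\end{equation}
We solve this system by a coercivity argument, which needs no condition on $\eps$.

\begin{theorem}\label{thm:exist}
Under Assumption \ref{as:1}, algorithm \eqref{eq:alg} has an equilibrium for every $\eps>0$. For given $\eps$, all equilibria have the same component $x_\eps$, and $g(x_\eps)\le0$. For each $\bar\eps>0$, the equilibria corresponding to $\eps\in(0,\bar\eps]$ form a bounded set.
\end{theorem}
\begin{proof}
For $\lambda\ge0$, let $X(\lambda)$ be the minimizer of $\ell(\cdot,\lambda)$ over $\Omega$. By \eqref{eq:sc},
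\[
\mu\|X(\lambda')-X(\lambda)\|^2\le-(\lambda'-\lambda)^T\big(u(X(\lambda'))-u(X(\lambda))\big).
\]
Hence $X$ is $(\kappa/\mu)$-Lipschitz, and $F(\lambda)\triangleq A\lambda-u(X(\lambda))$ is continuous.

Choose $\tilde y$ with $\bm L\tilde y=u(\tilde x)-\bm1\otimes g(\tilde x)/N$. Then $u(\tilde x)\le\bm L\tilde y-\gamma\bm1$ for some $\gamma>0$. From $\ell(X(\lambda),\lambda)\le\ell(\tilde x,\lambda)$ we get
\[
\lambda^Tu(X(\lambda))\le f(\tilde x)-f_{\min}+\lambda^T\bm L\tilde y-\gamma\|\lambda\|_1 .
\]
Lemma \ref{lem:sector} gives $\lambda^T\bm L\tilde y\le|\lambda|_A^2+\frac14\eps\theta^2\tilde y^T\bm L\tilde y$. Therefore
\begin{equation}\label{eq:coercive}
\lambda^TF(\lambda)\ge\gamma\|\lambda\|_1-c_\eps,\qquad c_\eps\triangleq f(\tilde x)-f_{\min}+\tfrac14\eps\theta^2\tilde y^T\bm L\tilde y .
\end{equation}
Take $r>c_\eps/\gamma$, and let $\lambda$ solve the variational inequality for $F$ on $\{\lambda\ge0\mid\|\lambda\|_1\le r\}$. Testing with $0$ gives $\lambda^TF(\lambda)\le0$, so $\|\lambda\|_1<r$. Thus $\lambda$ solves the variational inequality on the whole orthant, and $(X(\lambda),\lambda)$ satisfies \eqref{eq:equil}.

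By \eqref{eq:coercive}, every equilibrium has $\|\lambda\|_1\le c_\eps/\gamma$, which proves the boundedness. For two equilibria the left-hand side of \eqref{eq:mono} is nonpositive, so their $x$-components agree. Finally, summing the blocks of $u(x_\eps)\le A\lambda$ gives $g(x_\eps)\le0$.
\end{proof}

\subsection{Sub-optimality}

The error is governed by
\begin{equation}\label{eq:Gamma}
\Gamma\triangleq\min\{\|y\|\mid y\ge0,\ \bm Ly\ge u(x^*)\},\qquad K_*\triangleq\frac{\kappa\Gamma}{\mu}.
\end{equation}
To see that the feasible set is nonempty, solve $\bm Ly=u(x^*)-\bm1\otimes g(x^*)/N$ and add a large multiple of $\bm 1$ to $y$. Let $y^*$ be the minimizer and $s^*\triangleq\bm Ly^*-u(x^*)$. Then
\begin{equation}\label{eq:ystar}
0\le y^*\perp s^*\ge0 .
\end{equation}
Indeed, suppose that the same entry of $y^*$ and of $s^*$ is positive. The off-diagonal entries of $\bm L$ are nonpositive, so a small decrease of that entry of $y^*$ preserves feasibility and lowers the norm, a contradiction. This is the least-element argument for such matrices; see \cite{CV}.

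\begin{lemma}\label{lem:cost}
Let $\zeta_\eps\triangleq(x^*,\eps y^*)$. For every $\eps>0$ and $z\in\Lambda$,
\[
f(x)-f(x^*)\le G(z)^T(z-\zeta_\eps)+\tfrac\mu2K_*^2\eps^2 .
\]
\end{lemma}
\begin{proof}
Put $w\triangleq u(x)-u(x^*)$ and $D\triangleq\|x-x^*\|$. By \eqref{eq:sc},
\[
f(x)-f(x^*)\le G_x^T(x-x^*)-\lambda^Tw-\tfrac\mu2D^2 .
\]
Since $G_\lambda=A(\lambda-\eps y^*)+s^*-w$, relation \eqref{eq:ystar} gives
\[
G_\lambda^T(\lambda-\eps y^*)\ge-w^T(\lambda-\eps y^*)\ge-\lambda^Tw-\mu K_*\eps D .
\]
Combine the two inequalities and use $\mu K_*\eps D-\frac\mu2D^2\le\frac\mu2K_*^2\eps^2$.
\end{proof}

\begin{theorem}\label{thm:sub}
Under Assumption \ref{as:1}, for every $\eps>0$,
\[
\tfrac\mu2\|x_\eps-x^*\|^2\le f(x_\eps)-f(x^*)\le\tfrac\mu2K_*^2\eps^2 .
\]
In particular, $\|x_\eps-x^*\|\le K_*\eps$.
\end{theorem}
\begin{proof}
The first inequality holds because $x_\eps$ is feasible and $f$ is strongly convex. An equilibrium $z$ satisfies $G(z)^T(z-\zeta)\le0$ for all $\zeta\in\Lambda$, so the second follows from Lemma \ref{lem:cost}.
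\end{proof}

\begin{remark}
Apply the property of $\kappa_L$ in Remark \ref{rem:old} to $0\in S(0)$, once for each of the $p$ resources. This gives $\Gamma\le\kappa_L\|u(x^*)\|$, and so $K_*\le K/2$. The gain can be much larger than a factor of two. For example, if $g_i(x_i^*)<0$ for all $i$, then $K>0$ whereas $K_*=0$, and the algorithm is exact for every $\eps$.
\end{remark}

\subsection{Convergence}

We use the regularized gap function of Fukushima \cite{Fuk}, which is also a part of the Lyapunov function in \cite{LZCH}:
\begin{equation}\label{eq:gap}
\phi(z)\triangleq\max_{\zeta\in\Lambda}\Big\{G(z)^T(z-\zeta)-\tfrac12\|z-\zeta\|^2\Big\}
=\tfrac12\|G(z)\|^2-\tfrac12\dist^2(z-G(z),\Lambda).
\end{equation}
The maximizer is $H(z)$. Along a trajectory we write $\phi(t)$ for $\phi(z(t))$, and we have
\[
\phi=\rho+\tfrac12\|\dot z\|^2,\qquad\rho\triangleq-G^T\dot z-\|\dot z\|^2 .
\]
Property \eqref{eq:proj} is equivalent to
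\begin{equation}\label{eq:rho}
(G+\dot z)^T(z-\zeta)\le\rho,\qquad\forall\,\zeta\in\Lambda .
\end{equation}
Taking $\zeta=z$ shows that $\rho\ge0$. Hence $\phi$ vanishes exactly at the equilibria, and
\begin{equation}\label{eq:gapbound}
\|\dot z\|^2\le2\phi,\qquad G^T(z-\zeta)\le\phi+\sqrt{2\phi}\,\|z-\zeta\|,\quad\forall\,\zeta\in\Lambda .
\end{equation}
Since $\Lambda$ is a product, we have $\phi=\phi_x+\phi_\lambda$ and $\rho=\rho_x+\rho_\lambda$, and \eqref{eq:gap}--\eqref{eq:gapbound} hold for each block separately. The functions of time differentiated below are locally Lipschitz, and differential inequalities are meant almost everywhere.

\begin{lemma}\label{lem:gap}
Along every trajectory, $\dot\phi\le-\rho-\mu\|\dot x\|^2-|\dot\lambda|_A^2$.
\end{lemma}
\begin{proof}
Let $\dot G$ be the derivative of $G(z(t))$. Differentiating the last expression in \eqref{eq:gap} gives
\[
\dot\phi=G^T\dot G+(G+\dot z)^T(\dot z-\dot G)=-\rho-\dot z^T\dot G .
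\]
Difference quotients in \eqref{eq:mono} give $\dot z^T\dot G\ge\mu\|\dot x\|^2+|\dot\lambda|_A^2$.
\end{proof}

We compare the trajectory with points that are nearly equilibria. Call $(\hat x,\hat\lambda)\in\Lambda$ a \emph{reference point} with \emph{slack} $\hat s$ and \emph{defect} $\Delta\ge0$ if
\[
\hat s=A\hat\lambda-u(\hat x)\ge0,\qquad\hat\lambda\perp\hat s,\qquad\ell(x,\hat\lambda)\ge\ell(\hat x,\hat\lambda)-\Delta,\quad\forall\,x\in\Omega .
\]
Equilibria are reference points with zero defect. Set
\[
m\triangleq\min\{1,\mu\},\qquad T\triangleq8\theta^2/m .
\]
The next lemma is the main estimate, and its coefficients do not depend on $\eps$. The time weights are modeled on Br\'ezis' estimate for gradient flows \cite{Bre}. Our flow is not a gradient flow, and Lemma \ref{lem:sector} controls the term caused by the asymmetry of $L$.

\begin{lemma}\label{lem:energy}
Let $(\hat x,\hat\lambda)$ be a reference point and $v\triangleq\lambda-\hat\lambda$. For $t\ge t_0\ge0$ in the interval of existence, and with $\tau\triangleq t-t_0+T$,
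\begin{multline}\label{eq:energy}
\frac{\tau^2}4\phi(t)+\tau\Big(\frac\mu4\|x(t)-\hat x\|^2+\lambda(t)^T\hat s\Big)+\theta^2\|v(t)\|^2\\
\le T\|v(t_0)\|^2+T^2\phi(t_0)+2\theta^2\tau\Delta .
\end{multline}
In addition, at every time,
\begin{equation}\label{eq:vA}
|v|_A^2\le\tfrac3m\phi+\sqrt{2\phi}\,\|v\|+\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Define
\[
E\triangleq\ell(\hat x,\lambda)-\ell(x,\lambda)+\lambda^T\hat s=f(\hat x)+\lambda^TA\hat\lambda-\ell(x,\lambda),
\]
and let $U\triangleq E+\frac2m\phi$ and $V\triangleq\frac12\|v\|^2+\phi$.

\emph{Step 1: bounds on $U$.} Testing the maximum that defines $\phi_x$ with $x+\frac m2(\hat x-x)\in\Omega$ gives $G_x^T(x-\hat x)\le\frac2m\phi_x+\frac m4\|x-\hat x\|^2$. Together with \eqref{eq:sc}, this yields
\begin{equation}\label{eq:Ulow}
U\ge\tfrac\mu4\|x-\hat x\|^2+\lambda^T\hat s\ge0 .
\end{equation}
Since $\hat\lambda^Tu(\hat x)=\hat\lambda^TA\hat\lambda$, we also have
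\begin{equation}\label{eq:ident}
G_\lambda^Tv=|v|_A^2+E+\ell(x,\hat\lambda)-\ell(\hat x,\hat\lambda)\ge|v|_A^2+E-\Delta .
\end{equation}
Now \eqref{eq:vA} follows from \eqref{eq:ident}, the $\lambda$-block of \eqref{eq:gapbound}, and $E\ge-\frac2m\phi$. The definition of $\phi_\lambda$ gives $G_\lambda^Tv\le\phi_\lambda+\frac12\|v\|^2$, so \eqref{eq:ident} also implies
\begin{equation}\label{eq:Uup}
U\le\tfrac12\|v\|^2+\tfrac3m\phi+\Delta .
\end{equation}

\emph{Step 2: derivatives.} Let $\chi\triangleq-G_x^T\dot x=\rho_x+\|\dot x\|^2\ge\phi_x$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:dphi}
\dot\phi\le-m\chi-\rho_\lambda-|\dot\lambda|_A^2 .
\end{equation}
Direct differentiation gives $\dot E=\chi+G_\lambda^T\dot\lambda-\dot\lambda^TAv$, where $G_\lambda^T\dot\lambda\le-\phi_\lambda$. By \eqref{eq:dphi} and Lemma \ref{lem:sector},
\begin{equation}\label{eq:dU}
\dot U\le-\chi-\phi_\lambda-\dot\lambda^TAv\le-\phi+\theta|\dot\lambda|_A|v|_A .
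\end{equation}
The $\lambda$-block of \eqref{eq:rho} gives $\dot\lambda^Tv\le\rho_\lambda-G_\lambda^Tv$. By \eqref{eq:dphi} and \eqref{eq:ident},
\begin{equation}\label{eq:dV}
\dot V\le-G_\lambda^Tv\le-U+\tfrac2m\phi-|v|_A^2+\Delta .
\end{equation}

\emph{Step 3: a weighted sum.} Let $W\triangleq\frac{\tau^2}4\phi+\tau U+2\theta^2V$. From \eqref{eq:dphi}--\eqref{eq:dV},
\[
\dot W\le\frac{T-\tau}2\,\phi-(2\theta^2-1)U-\Big(\frac\tau2|\dot\lambda|_A-\theta|v|_A\Big)^2+2\theta^2\Delta\le2\theta^2\Delta .
\]
Using \eqref{eq:Uup}, $1/m\le T/8$ and $2\theta^2\le T/4\le T^2/32$, we get
\[
W(t_0)\le T\|v(t_0)\|^2+T^2\phi(t_0)+T\Delta .
\]
Integrating from $t_0$ to $t$ and applying \eqref{eq:Ulow} proves \eqref{eq:energy}.
\end{proof}

With an equilibrium as the reference point, \eqref{eq:energy} shows that every trajectory is bounded and hence exists for all $t\ge0$. If the initial multipliers disagree, however, $\phi(0)$ is of order $\eps^{-2}$. The next lemma shows that this effect is confined to an initial layer.

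\begin{lemma}\label{lem:layer}
For each $z(0)\in\Lambda$ there is a constant $C$, independent of $\eps>0$, such that $\|z(t)\|\le C$ on $[0,1]$ and $\phi(1)\le C$.
\end{lemma}
\begin{proof}
In this proof, $C$ denotes various constants independent of $\eps$. Let $M(t)$ be the largest entry of $\lambda(t)$. Where $\lambda$ has a largest entry, $A\lambda$ has a nonnegative one, so $\dot M\le\|u(x)\|$. Also,
\[
\frac d{dt}f(x)=G_x^T\dot x-\lambda^T\frac d{dt}u(x)\le-\|\dot x\|^2+\kappa\|\lambda\|\|\dot x\|\le\frac{\kappa^2pN}4M^2 .
\]
Strong convexity and the Lipschitz continuity of $u$ give $\|x\|^2+\|u(x)\|^2\le C(1+f(x)-f_{\min})$. Thus $Y\triangleq1+f(x)-f_{\min}+M^2$ satisfies $\dot Y\le CY$, which proves the first claim.

Since $\dot\lambda\ge-\lambda$, we have $\|\dot\lambda\|_1\le\bm1^T(\dot\lambda+2\lambda)$. Hence $\int_0^1\|\dot\lambda\|_1\,dt\le C$, and $\|\dot\lambda(t_1)\|_1\le C$ for some $t_1\in[0,1]$. The vector $\dot\lambda+G_\lambda$ is nonnegative and $\bm1^TA=0$, so
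\[
\|\dot\lambda+G_\lambda\|_1=\bm1^T(\dot\lambda-u(x)).
\]
It follows that $\|G(z(t_1))\|\le C$. By Lemma \ref{lem:gap} and \eqref{eq:gap}, $\phi(1)\le\phi(t_1)\le\frac12\|G(z(t_1))\|^2\le C$.
\end{proof}

\begin{theorem}\label{thm:rate}
Under Assumption \ref{as:1}, fix $z(0)\in\Lambda$.
\begin{enumerate}[1)]
\item For every $\eps>0$, the trajectory of \eqref{eq:alg} converges to an equilibrium, and
\[
\|x(t)-x_\eps\|=o(t^{-1/2}),\qquad\|\dot z(t)\|=o(t^{-1}).
\]
\item For every $\bar\eps>0$ there is $C$ such that, for all $\eps\in(0,\bar\eps]$ and $t\ge1$, we have $\|z(t)\|\le C$ and
\begin{align*}
\|x(t)-x_\eps\|&\le Ct^{-1/2},&\|\dot z(t)\|&\le C/t,\\
f(x(t))-f(x^*)&\le\tfrac\mu2K_*^2\eps^2+C/t,&g(x(t))&\le(C/t)\bm1 .
\end{align*}
In particular, $\|x(t)-x^*\|\le K_*\eps+Ct^{-1/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) By \eqref{eq:energy}, the trajectory is bounded and $\phi(t)\to0$. It therefore has a cluster point $(x_\eps,\hat\lambda)$ that is an equilibrium. Take this as the reference point. The right-hand side of \eqref{eq:energy} can then be made arbitrarily small by the choice of $t_0$, and $\tau/t\to1$ for fixed $t_0$. Hence
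\[
t^2\phi(t)+t\|x(t)-x_\eps\|^2+\|\lambda(t)-\hat\lambda\|^2\to0 .
\]
Together with \eqref{eq:gapbound}, this proves 1).

2) Apply \eqref{eq:energy} with an equilibrium and $t_0=1$. By Theorem \ref{thm:exist} and Lemma \ref{lem:layer}, the right-hand side is bounded uniformly in $\eps\in(0,\bar\eps]$. This gives $\phi(t)\le C/t^2$ and the bounds on $z$, $x-x_\eps$ and $\dot z$. The cost bound follows from Lemma \ref{lem:cost} and \eqref{eq:gapbound}. Summing the blocks of $\dot\lambda\ge u(x)-A\lambda$ gives $g(x)\le\sum_i\dot\lambda_i$, which bounds the constraint violation.
\end{proof}

\begin{remark}
The experiments in \cite{LZCH} stop when $\|\dot z\|$ falls below a fixed tolerance. By Theorem \ref{thm:rate}, this stopping time for the flow \eqref{eq:alg} stays bounded as $\eps\to0$. The statement concerns continuous time, and an explicit discretization may still need a step size of order $\eps$.
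\end{remark}

\subsection{Exponential convergence}

Section \ref{sec:examples} shows that Assumption \ref{as:1} allows no better rate. A mild condition on the local sets alone restores exponential convergence.

\begin{assumption}\label{as:2}
Each $\Omega_i$ is defined by finitely many inequalities $h_{ij}(x_i)\le0$, where the $h_{ij}:\R^{n_i}\to\R$ are convex with locally Lipschitz gradients. Some point of $\Omega_i$ satisfies all the non-affine inequalities strictly.
\end{assumption}

All polyhedra, including $\R^{n_i}$, and all ellipsoids qualify. The following error bound is of the type known for KKT systems with nonunique multipliers \cite{HG}. We write $H_x$ for the $x$-block of $H$, which does not depend on $\eps$.

\begin{lemma}\label{lem:eb}
Under Assumptions \ref{as:1} and \ref{as:2}, let $\hat x\in\Omega$, $\hat s\ge0$ and $b$ be such that
\[
\mathcal M\triangleq\{\lambda\ge0\mid-G_x(\hat x,\lambda)\in\mathcal N_\Omega(\hat x),\ \bm L\lambda=b,\ \lambda^T\hat s=0\}
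\]
is nonempty. For each bounded $Z\subset\Lambda$ there is $C$ such that, for all $z\in Z$,
\[
\dist(\lambda,\mathcal M)\le C\big(\|x-\hat x\|+\|H_x(z)-x\|+\|\bm L\lambda-b\|+\lambda^T\hat s\big).
\]
\end{lemma}
\begin{proof}
Write $\Omega=\{x\mid h_j(x)\le0,\ \forall j\}$, and let $x^0\in\Omega$ satisfy the non-affine inequalities strictly. By the KKT theorem, the normal cone at any point of $\Omega$ is generated by the gradients of the active $h_j$.

Let $x'\triangleq H_x(z)$ and $n\triangleq x-x'-G_x(z)$. Both are bounded on $Z$. By \eqref{eq:proj}, $n=\sum_j\nu_j\nabla h_j(x')$ with $\nu_j\ge0$, where the sum is over the indices active at $x'$. Convexity gives
\[
\sum\nolimits_j\nu_j(-h_j(x^0))\le n^T(x'-x^0),
\]
so the $\nu_j$ of the non-affine inequalities are bounded.

If $x'$ lies in a sufficiently small fixed ball about $\hat x$, then every index active at $x'$ is active at $\hat x$. In that case $\sum_j\nu_j\nabla h_j(\hat x)\in\mathcal N_\Omega(\hat x)$. Since affine functions have constant gradients,
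\[
\dist(n,\mathcal N_\Omega(\hat x))\le C\|x'-\hat x\| .
\]
Outside that ball the same inequality holds with a larger $C$, because $n$ is bounded. As $G_x$ is Lipschitz on bounded subsets of $\Lambda$, we obtain
\[
\dist\big(-G_x(\hat x,\lambda),\mathcal N_\Omega(\hat x)\big)\le C(\|x-\hat x\|+\|x'-x\|).
\]
The cone $\mathcal N_\Omega(\hat x)$ is polyhedral and $G_x(\hat x,\cdot)$ is affine, so Hoffman's bound applied to $\mathcal M$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:exp}
Under Assumptions \ref{as:1} and \ref{as:2}, fix $z(0)\in\Lambda$.
\begin{enumerate}[1)]
\item For every $\eps>0$, $z(t)$ converges exponentially to an equilibrium.
\item For every $\bar\eps>0$ there are $C,c>0$ such that, for all $\eps\in(0,\bar\eps]$ and $t\ge1$,
\begin{equation}\label{eq:uniform}
\|x(t)-x^*\|\le(K_*+Ct^{-1/4})\,\eps+Ce^{-ct}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
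We prove the two statements together, with different data in Lemma \ref{lem:eb}. Constants may depend on $\eps$ in case 1), but not in case 2).

In case 1), fix an equilibrium $(x_\eps,\lambda_\eps)$ and take
\[
\hat x=x_\eps,\quad\hat s=A\lambda_\eps-u(x_\eps),\quad b=\bm L\lambda_\eps,\quad\mathcal R\triangleq\mathcal M,\quad\sigma\triangleq0 .
\]
Then $\lambda_\eps\in\mathcal M$, and $(\hat x,\hat\lambda)$ is an equilibrium with slack $\hat s$ for each $\hat\lambda\in\mathcal R$. In case 2), take
\[
\hat x=x^*,\quad\hat s=s^*,\quad b=0,\quad\mathcal R\triangleq\mathcal M+\eps y^*,\quad\sigma\triangleq\eps .
\]
Here $\mathcal M$ does not depend on $\eps$. It contains $\bm1\otimes\nu^*$ for any KKT multiplier $\nu^*$ of \eqref{eq:problem}, because $(\bm1\otimes\nu^*)^Ts^*=-g(x^*)^T\nu^*=0$. For $\hat\lambda\in\mathcal R$ and $x\in\Omega$, the definition of $\mathcal M$, relation \eqref{eq:ystar} and the Lipschitz continuity of $u$ give
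\begin{equation}\label{eq:approx}
G_\lambda(x^*,\hat\lambda)=s^*\perp\hat\lambda,\qquad G_x(x^*,\hat\lambda)^T(x-x^*)\ge-\mu K_*\eps\|x-x^*\| .
\end{equation}
By \eqref{eq:sc}, in both cases every $(\hat x,\hat\lambda)$ with $\hat\lambda\in\mathcal R$ is a reference point with slack $\hat s$ and defect $\frac\mu2K_*^2\sigma^2$.

Define $\Psi(t)\triangleq\dist^2(\lambda(t),\mathcal R)+\phi(t)$. Given $t\ge t_0\ge1$, let $\hat\lambda$ be the point of $\mathcal R$ nearest to $\lambda(t_0)$, and put $\beta\triangleq\Psi(t_0)/\tau+\sigma^2$. Dividing \eqref{eq:energy} by $\tau$ gives, at time $t$,
\begin{equation}\label{eq:beta}
\tau\phi+\|x-\hat x\|^2+\lambda^T\hat s+\|v\|^2/\tau\le C\beta .
\end{equation}
Then \eqref{eq:vA} gives $|v|_A^2\le C\beta$. Since $\bm L$ and $\bm L+\bm L^T$ have the same kernel,
\[
\|\bm L\lambda-b\|^2\le2\|\bm Lv\|^2+C\sigma^2\le C\eps|v|_A^2+C\sigma^2\le C\beta .
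\]
By Theorem \ref{thm:rate}, the trajectories lie in a fixed bounded set, so $(\lambda^T\hat s)^2\le C\beta$ as well. Lemma \ref{lem:eb} and $\|\dot x\|^2\le2\phi$ now yield
\begin{equation}\label{eq:restart}
\Psi(t)+\|x(t)-\hat x\|^2\le C_1\Big(\frac{\Psi(t_0)}{t-t_0+T}+\sigma^2\Big),
\end{equation}
with $C_1$ independent of $t$ and $t_0$. In particular, $\Psi(t_0+2C_1)\le\frac12\Psi(t_0)+C_1\sigma^2$. We iterate this from $t_0=1$, where $\Psi(1)\le C$ by Lemma \ref{lem:layer}, and use \eqref{eq:restart} at the intermediate times. For some $c>0$, we get
\begin{equation}\label{eq:decay}
\Psi(t)+\|x(t)-\hat x\|^2\le C(e^{-4ct}+\sigma^2),\qquad t\ge1 .
\end{equation}
In case 1), this gives $\|\dot z(t)\|\le Ce^{-2ct}$, and the claim follows by integration.

In case 2), it suffices to consider $t\ge2$. By \eqref{eq:beta} with $t_0=t/2$ and \eqref{eq:decay}, we have $t\phi(t)\le C(e^{-2ct}+\eps^2)$. Let $D\triangleq\|x(t)-x^*\|$ and $\zeta\triangleq(x^*,P_{\mathcal R}(\lambda(t)))$. Using \eqref{eq:mono} and \eqref{eq:approx}, and then \eqref{eq:gapbound} and \eqref{eq:decay}, we obtain
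\[
\mu D^2-\mu K_*\eps D\le G(z)^T(z-\zeta)\le Ct^{-1/2}(e^{-2ct}+\eps^2).
\]
Hence $D\le K_*\eps+Ct^{-1/4}(e^{-ct}+\eps)$, which implies \eqref{eq:uniform}.
\end{proof}

\begin{remark}
By \eqref{eq:uniform}, the error is at most $(K_*+o(1))\eps$ for all $t\ge(2/c)\log(1/\eps)$ as $\eps\to0$. Neither linear independence of the active gradients nor strict complementarity is used. The constants may depend on $z(0)$, and the exponent in statement 1) is not claimed to be uniform in $\eps$.
\end{remark}

\section{Worst-case examples}\label{sec:examples}

This section shows that the constant $K_*$ and the rate $o(t^{-1/2})$ are optimal. Both examples work on every strongly connected weight-balanced graph. They have quadratic costs and affine resource maps, so they also satisfy the original assumption of \cite{LZCH}.

\begin{theorem}\label{thm:sharpK}
Let $\mu,\kappa>0$ and $b=\col(b_1,\dots,b_N)$ with $\sum_ib_i\le0$ be given. There is a problem satisfying Assumptions \ref{as:1} and \ref{as:2}, with $u(x^*)=b$, such that
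\[
\lim_{\eps\to0}\frac{\|x_\eps-x^*\|}{\eps}=K_*,\qquad\lim_{\eps\to0}\frac{f(x_\eps)-f(x^*)}{\eps^2}=\frac\mu2K_*^2 .
\]
\end{theorem}
\begin{proof}
Take $\Omega_i=\R^p$, $f_i(x_i)=\frac\mu2\|x_i\|^2$ and $g_i(x_i)=\kappa x_i+b_i$. Then $x^*=0$. For an equilibrium $(x_\eps,\lambda_\eps)$, put $y_\eps\triangleq\lambda_\eps/\eps\ge0$. By \eqref{eq:equil},
\[
x_\eps=-\eps\kappa y_\eps/\mu,\qquad\bm Ly_\eps\ge b+\kappa x_\eps .
\]
Theorem \ref{thm:sub} gives $\|y_\eps\|\le\Gamma$. Every cluster point of $y_\eps$ as $\eps\to0$ is feasible in \eqref{eq:Gamma}, and so has norm at least $\Gamma$. Thus $\|y_\eps\|\to\Gamma$, and both limits follow.
\end{proof}

The second example uses a cone that makes the dual function very flat at a sequence of scales. Slow convergence of convex gradient flows is studied in \cite{SW}. Here the slow behavior has to occur in the primal variable, whose cost is strongly convex.

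\begin{theorem}\label{thm:slow}
Let $\omega:[0,\infty)\to(0,\infty)$ satisfy $\omega(t)\to0$ as $t\to\infty$. There is a problem satisfying Assumption \ref{as:1}, with $n_i=3$ and $p=1$, such that for every $\eps>0$ the trajectory from $z(0)=0$ satisfies
\[
\limsup_{t\to\infty}\frac{\sqrt t\,\|x(t)-x_\eps\|}{\omega(t)}=\infty .
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the problem.} For $k\ge1$, let $\eta_k\triangleq8^{-k}$. Choose a decreasing sequence $\alpha_k\in(0,1/k]$ such that
\begin{equation}\label{eq:omega}
\omega(t)\le\eta_k/k,\qquad\forall\,t\ge\alpha_k^{-2}\log2 .
\end{equation}
Let $\Omega_0\subset\R^3$ be the closed convex cone generated by
\[
w_0\triangleq(1,-1,1),\qquad w_k\triangleq(1,\alpha_k,\alpha_k\eta_k),\quad k\ge1 .
\]
Superscripts denote coordinates in $\R^3$. With $q(\delta)\triangleq(0,\delta,-1)$, give every agent the data
\[
\Omega_i=\Omega_0,\qquad f_i(x_i)=\tfrac12\|x_i-q(1)\|^2,\qquad g_i(x_i)=\tfrac12x_i^{(2)} .
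\]
Slater's condition holds with $\tilde x_i=w_0$.

\emph{Step 2: the projection.} Let $\Pi(\delta)\triangleq P_{\Omega_0}(q(\delta))$, and for $\delta\ge0$ let
\[
\psi(\delta)\triangleq\sup_{k\ge0}q(\delta)^Tw_k=\sup_{k\ge1}\alpha_k(\delta-\eta_k).
\]
The function $\psi$ is nondecreasing, vanishes at $0$, and is positive for $\delta>0$. Each generator has first coordinate $1$ and norm at most $2$. Hence $\|w\|\le2w^{(1)}$ and $q(\delta)^Tw\le\psi(\delta)w^{(1)}$ for all $w\in\Omega_0$. Since $\|\Pi(\delta)\|=\max\{q(\delta)^Tw\mid w\in\Omega_0,\ \|w\|\le1\}$, it follows that
\begin{equation}\label{eq:Pi}
\tfrac12\psi(\delta)\le\|\Pi(\delta)\|\le\psi(\delta),\qquad\Pi^{(1)}(\delta)\ge\tfrac14\psi(\delta).
\end{equation}
In particular $\Pi(0)=0$, so $x=0$, $\lambda=2\cdot\bm1$ is an equilibrium. Thus $x_\eps=0$ for every $\eps$.

The function $J(\delta)\triangleq\frac12\|\Pi(\delta)\|^2$ is half the squared distance from $q(\delta)$ to the polar cone of $\Omega_0$. So $J$ is convex, $J'=\Pi^{(2)}$ is $1$-Lipschitz, and $0\le J'(\delta)\le\delta$ for $\delta\ge0$. For $0\le\delta\le8\eta_k$ we have $\psi(\delta)\le\alpha_k\delta$. By convexity,
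\begin{equation}\label{eq:Jprime}
J'(\delta)\le J(2\delta)/\delta\le2\alpha_k^2\delta,\qquad0<\delta\le4\eta_k .
\end{equation}

\emph{Step 3: the trajectory.} Consider
\[
\dot\xi=\Pi(\delta)-\xi,\qquad\dot\delta=-\tfrac14\xi^{(2)},\qquad\xi(0)=0,\quad\delta(0)=1 .
\]
As long as $\delta>0$, variation of constants gives $\xi^{(2)}\ge0$. The quantity $r\triangleq2J'(\delta)-\xi^{(2)}$ then satisfies $r(0)\ge0$ and $\dot r\ge2\dot\delta-\dot\xi^{(2)}=-r/2$. Hence $r\ge0$, and
\begin{equation}\label{eq:ddelta}
0\le-\dot\delta\le\tfrac12J'(\delta)\le\tfrac12\delta .
\end{equation}
So $\delta$ is positive and nonincreasing for all time. Substitution shows that $x_i=\xi$, $\lambda_i=2(1-\delta)$ is the trajectory of \eqref{eq:alg} from $z(0)=0$, for every $\eps$ and every graph. By Theorem \ref{thm:rate}, $\xi\to0$ and $\dot\xi\to0$. Thus $\Pi(\delta(t))\to0$, and $\delta(t)\to0$ by \eqref{eq:Pi}.

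Let $t_k$ be the first time at which $\delta=2\eta_k$. By \eqref{eq:Jprime} and \eqref{eq:ddelta}, we have $-\dot\delta\le\alpha_k^2\delta$ while $\delta$ falls from $4\eta_k$ to $2\eta_k$. Therefore $t_k\ge\alpha_k^{-2}\log2\ge\log2$. By \eqref{eq:Pi},
\[
\|x(t_k)\|\ge\xi^{(1)}(t_k)=\int_0^{t_k}e^{t-t_k}\,\Pi^{(1)}(\delta(t))\,dt\ge\frac{1-e^{-t_k}}4\,\psi(2\eta_k)\ge\frac{\alpha_k\eta_k}8 .
\]
With \eqref{eq:omega}, we conclude that $\sqrt{t_k}\,\|x(t_k)\|\ge\eta_k/10\ge k\,\omega(t_k)/10$. Since $t_k\to\infty$, the theorem follows.
\end{proof}

\begin{remark}
Theorem \ref{thm:slow} shows that the exponential convergence proved in \cite{LZH} for equality constraints does not extend to the setting of \cite{LZCH}. By Theorem \ref{thm:exp}, the obstruction lies in the local sets. It is not caused by the coupled inequalities, the directed graph, or the size of $\eps$.
\end{remark}

\section{Conclusions}

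The projected singular perturbation algorithm has been shown to converge to a feasible allocation for every value of its parameter, so no global information is needed to choose a convergent $\eps$. The best constants in its first-order error bound and second-order cost bound have been identified for every strongly connected weight-balanced graph. The worst-case convergence rate of the decisions is exactly $o(t^{-1/2})$, and the convergence is exponential for polyhedral or smoothly described local sets.

\begin{thebibliography}{99}\small
\bibitem{AMPV} V. Apidopoulos, C. Molinari, J. Peypouquet, S. Villa. Preconditioned primal-dual dynamics in convex optimization: non-ergodic convergence rates. arXiv:2506.00501, 2025.
\bibitem{Bre} H. Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CC} A. Cherukuri, J. Cort\'es. Initialization-free distributed coordination for economic dispatch under varying loads and generator commitment. \emph{Automatica} 74, 2016.
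\bibitem{CV} R. W. Cottle, A. F. Veinott. Polyhedral sets having a least element. \emph{Math. Programming} 3, 1972.
\bibitem{FP} F. Facchinei, J.-S. Pang. \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.
\bibitem{Fuk} M. Fukushima. Equivalent differentiable optimization problems and descent methods for asymmetric variational inequality problems. \emph{Math. Programming} 53, 1992.
\bibitem{HG} W. W. Hager, M. S. Gowda. Stability in the presence of degeneracy and error estimation. \emph{Math. Programming} 85, 1999.
\bibitem{He} X. He. Accelerated primal-dual dynamical systems for convex optimization with nonlinear inequality constraints. arXiv:2609.01415, 2026.
\bibitem{Hof} A. J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 1952.
\bibitem{KA} Y.-U. Kim, H.-S. Ahn. Distributed optimization with coupled constraints over time-varying digraph. arXiv:2604.10422, 2026.
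\bibitem{LWY} S. Liang, L. Y. Wang, G. Yin. Exponential convergence of distributed primal-dual convex optimization algorithm without strong convexity. \emph{Automatica} 105, 2019.
\bibitem{LZCH} S. Liang, X. Zeng, G. Chen, Y. Hong. Distributed sub-optimal resource allocation via a projected form of singular perturbation. arXiv:1906.03628, 2019.
\bibitem{LZH} S. Liang, X. Zeng, Y. Hong. Distributed sub-optimal resource allocation over weight-balanced graph via singular perturbation. \emph{Automatica} 95, 2018. arXiv:1702.01492.
\bibitem{Nie} S. K. Niederl\"ander. On the Arrow--Hurwicz differential system for linearly constrained convex minimization. \emph{Optimization} 73, 2024. arXiv:2301.00177.
\bibitem{QL} G. Qu, N. Li. On the exponential stability of primal-dual gradient dynamics. arXiv:1803.01825, 2018.
\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
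\bibitem{SW} J. W. Siegel, S. Wojtowytsch. A qualitative difference between gradient flows of convex functions in finite- and infinite-dimensional Hilbert spaces. arXiv:2310.17610, 2023.
\bibitem{TQL} Y. Tang, G. Qu, N. Li. Semi-global exponential stability of augmented primal-dual gradient dynamics for constrained convex optimization. arXiv:1903.09580, 2019.
\bibitem{YHL} P. Yi, Y. Hong, F. Liu. Initialization-free distributed algorithms for optimal resource allocation with feasibility constraints and application to economic dispatch of power systems. \emph{Automatica} 74, 2016.
\end{thebibliography}
\end{document}
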